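\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{Cr}[df]{Corollary}
\newcommand{\x}{\bm{x}}
\newcommand{\vv}{\bm{v}}
\newcommand{\e}{\bm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Time-Global Motion of a Vortex Filament \\ on a Curved Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
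\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We study the Localized Induction Equation for a half-infinite vortex filament whose end slides on a curved surface and meets it orthogonally. Unless the surface is a plane or a sphere, the bending energy is not conserved. We prove time-global unique solvability for large data: every filament which is vertical at its end and outside a bounded set moves for all time on every sufficiently gently curved ground that is bounded from above. We also prove time-local unique solvability on an arbitrary smooth surface.
\end{abstract}

\section{Introduction and Problem Setting}

In the simplest model of a thin vortex in an ideal fluid, the vorticity is carried by a curve, called a vortex filament, which moves in its binormal direction with speed equal to its curvature. A filament may end on the boundary of the fluid, which it then meets at a right angle. This paper concerns the problem
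\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\x_t=\x_s\times\x_{ss}, & s>0,\ t>0,\\[2mm]
\x(s,0)=\x_0(s), & s>0,\\[2mm]
\x(0,t)\in\Sigma,\quad \x_s(0,t)=\nu(\x(0,t)), & t>0.
\end{array}\right.
\end{equation}
Here $s$ is arc length and $\Sigma\subset\R^3$ is a smooth surface with unit normal $\nu$. The main example is a ground given as a graph,
\begin{equation}\label{graph}
\Sigma=\{x_3=b(x_1,x_2)\},\qquad \nu=\frac{(-\nabla b,1)}{\sqrt{1+|\nabla b|^2}}.
\end{equation}
Aiki \cite{A17} proposed (\ref{P})--(\ref{graph}) as a simplified model of a tornado. He left its solvability open and solved a problem with planar boundaries instead. As in his work, crossings of the filament with itself or with $\Sigma$ are ignored.

The equation in (\ref{P}) is the Localized Induction Equation (LIE) of Da Rios \cite{DR} and of Arms and Hama \cite{AH}. Hasimoto \cite{Ha} transformed it into the focusing cubic Schr\"odinger equation, and Koiso \cite{K97} justified the transformation for filaments whose curvature may vanish. Initial-boundary value problems were solved by Nishiyama and Tani \cite{NT}, by Aiki and Iguchi \cite{AI} for the half space, and by Aiki \cite{A17,A23} for two planes. See Aiki and Higaki \cite{AHi} for recent stability results in the last setting. We know of no earlier global result for a boundary which is not totally umbilic.

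To see the difficulty, let $\gamma(t)=\x(0,t)$ and $M(t)=\int_0^\infty|\x_{ss}|^2{\rm d}s$. Then
\begin{equation}\label{mass}
M'(t)=2\,\big(D\nu(\gamma)\gamma'\big)\cdot(\nu\times\gamma'),\qquad |\gamma'|=|\x_{ss}(0,t)|.
\end{equation}
The right-hand side vanishes identically only for pieces of planes and spheres. For these, the Hasimoto transformation leads to the Neumann or Robin condition, which is integrable \cite{Sk,DP,IS}. For other surfaces the boundary condition involves the complex conjugate of the unknown. Koiso \cite{K08} obtained global solutions of the non-integrable LIE in Riemannian manifolds, but (\ref{mass}) is a boundary trace, and it is not bounded by a multiple of $M$. A loop of size $\lambda$ at the end-point has $M\sim\lambda^{-1}$ and $|\gamma'|^2\sim\lambda^{-2}$. On a surface with curvature of size $\eps$, (\ref{mass}) therefore only suggests $M'\lesssim\eps M^2$. This does not prevent the loop from collapsing in finite time, however small $\eps$ is.

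Our main theorem shows that for small $\eps$ no collapse occurs. The filament is not assumed small in any sense, and it may carry any number of solitons bound to the end-point. The proof has three parts.
\begin{enumerate}
\item We reflect the filament in the moving tangent plane and follow the zeros of the transmission coefficient $a(k,t)$ near the imaginary axis. These are the solitons that can stay at the boundary. Their number is conserved for all time, and the remaining factor of $a$ changes only at second order.
\item The estimates must be uniform in the speed of $\gamma$, which is not known to be bounded. We show that $\gamma$ is bounded as a $\frac12$-H\"older rough path, with a bound given by the number of zeros.
\item A group of small loops, separated in scale from the others, almost conserves its total length. The first-order term is a time derivative because $D\nu$ is symmetric. Hence the $n$-th contraction of the group by a fixed factor takes time at least $c/n$, and these times are not summable.
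\end{enumerate}
Several ingredients are classical. The Lax pair is due to Zakharov and Shabat \cite{ZS} and Takhtajan \cite{Ta}. Evolution equations for scattering data under a perturbation go back to Kaup \cite{Ka}. Deift and Zhou \cite{DZ} used them globally in time for the defocusing equation, which has no solitons. The use of the temporal Lax equation at the boundary, and of rays on which it is damped, comes from the method of Fokas, Its, and Sung \cite{FIS}. The estimate for rough differential equations is Davie's \cite{Da,FV}.

The paper is arranged as follows. Section 2 fixes notation and states the theorems. Section 3 proves time-local solvability. Section 4 introduces the scattering data and two auxiliary estimates. Section 5 establishes estimates that are uniform in time, and Section 6 deduces time-global solvability.

\section{Function Spaces, Notations, and Main Theorems}

We write $\R_+=(0,\infty)$, and $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2$ and $H^1$. The standard basis of $\R^3$ is $\e_1,\e_2,\e_3$, and we put $\vv=\x_s$. Horizontal vectors are identified with complex numbers, and $JX=\e_3\times X$. Euclidean and operator norms are both written $|\cdot|$. With the Pauli matrices $\sigma_j$ we put $\sigma(X)=\sum X_j\sigma_j$, so that
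\[
\sigma(X)\sigma(Y)=X\cdot Y+i\sigma(X\times Y).
\]
For $k\in\C$ we write $k^\sharp=-\bar k$ and $\jk=\max(1,|k|)$. The surface $\Sigma$ is smooth, embedded, and closed as a subset of $\R^3$.

\begin{df}
A curve $\x_0$ is admissible if $|\x_{0s}|\equiv1$, $\x_{0ss}\in H^1(\R_+)$, $\x_0(0)\in\Sigma$, and $\x_{0s}(0)=\nu(\x_0(0))$. A solution on $[0,T)$ is a map $\x$ satisfying {\rm(\ref{P})}, $|\x_s|\equiv1$, and
\[
\x-\x_0\in C^1\big([0,T);H^1(\R_+)\big),\qquad \x_{ss}\in C\big([0,T);H^1(\R_+)\big).
\]
\end{df}

\begin{Th}\label{local}
For every $\Sigma$ and every admissible $\x_0$, problem {\rm(\ref{P})} has a unique maximal solution, defined on an interval $[0,T_*)$. It satisfies {\rm(\ref{mass})}. If $T_*<\infty$, then $M$ is unbounded on $[0,T_*)$. In particular, $T_*=\infty$ when $\Sigma$ is a plane or a sphere.
\end{Th}

Our main theorem is the following.

\begin{Th}\label{global}
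Let $A\ge0$. Let $\x_0$ satisfy $|\x_{0s}|\equiv1$, $\x_{0ss}\in H^1(\R_+)$, and, for some $s_0>0$,
\begin{equation}\label{data}
\x_0(0)=0,\qquad \x_{0s}(s)=\e_3\quad\mbox{for $s=0$ and for all $s\ge s_0$}.
\end{equation}
There exists $\eps=\eps(\x_0,A)>0$ such that $T_*=\infty$ for every surface {\rm(\ref{graph})} with
\begin{equation}\label{b}
b(0)=0,\quad\nabla b(0)=0,\quad \sup b\le A,\quad \sup|D^jb|\le\eps\quad(2\le j\le5).
\end{equation}
\end{Th}

By scaling, this gives a result for a fixed ground of arbitrary curvature.

\begin{Cr}\label{hill}
Let $b\in C^\infty(\R^2)$ have a strict local maximum $b(0)=0$, and let $\x_0$ be as in Theorem {\rm\ref{global}}. For all sufficiently small $\lambda>0$, the solution with initial datum $\lambda\x_0(s/\lambda)$ is global.
\end{Cr}

We do not decide whether every solution is global on every strongly curved surface. We also do not claim that $M(t)$ stays bounded as $t\to\infty$.

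\section{Time-local solvability of problem (\ref{P})}

\subsection{The Hasimoto transformation}

Let $(\e^1,\e^2,\vv)$ be a positively oriented orthonormal frame, and put $\e=\e^1+i\e^2$. We fix it at $(s,t)=(0,0)$ and require
\begin{equation}\label{frame}
\e_t=-(\vv_t\cdot\e)\vv\quad\mbox{at }s=0,\qquad \e_s=-(\vv_s\cdot\e)\vv\quad\mbox{for }s>0.
\end{equation}
Let $S(t)$ be the matrix of $D\nu(\gamma(t))$ on the tangent plane in the basis $\e^1(0,t),\e^2(0,t)$. It is real and symmetric, and it acts real-linearly on $\C=\R^2$. Put $\psi=\vv_s\cdot\e$ and extend $\psi$ evenly to $s\in\R$.

\begin{lm}\label{hasi}
Solutions of {\rm(\ref{P})} correspond one-to-one to solutions with $\psi\in C([0,T);H^1(\R))$ even of the system
\begin{equation}\label{nls}
\left\{
\begin{array}{ll}
\psi_t=i\psi_{ss}+i\theta\psi-2(Su)\delta_0, & \theta=\frac12\big(|\psi|^2-|\psi(0,t)|^2\big),\\[2mm]
\gamma'=\re\big(\bar u\,\e(0,t)\big),\quad \e_t(0,t)=-(Su)\nu(\gamma), & u=i\psi(0,t),
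\end{array}\right.
\end{equation}
with the initial values determined by $\x_0$.
\end{lm}

\pf Consider any unit vector field $\vv$ such that $\vv_s$, $\vv_t$, $\vv_{st}$ are continuous, with the frame (\ref{frame}). Put $f=\vv_t\cdot\e$, so that $\e_t=-f\vv+i\theta\e$ for a real function $\theta$. Comparing mixed derivatives gives $\psi_t=f_s+i\theta\psi$ and $\theta_s=\im(\bar\psi f)$, that is,
\begin{equation}\label{volt}
f(s)=f(0)+\partial_t\int_0^s\psi-i\int_0^s\theta\psi,\qquad\theta(s)=\int_0^s\im(\bar\psi f).
\end{equation}
The equation $\vv_t=\vv\times\vv_{ss}$ means $f=i\psi_s$, and $\gamma'=\vv\times\vv_s$ at $s=0$ means $\gamma'\cdot\e=i\psi(0,t)$. The first line of (\ref{nls}) is equivalent to (\ref{volt}) with $f=i\psi_s$ and with $f(0)$ replaced by $Su$.

Given a solution of (\ref{P}), mollify $\vv$ in $t$ and normalize it. Then $\vv_s$ and $\vv_t$ converge in $C_tL^2_{\rm loc}$, and $\vv(0,\cdot)$ converges in $C^1$. So (\ref{volt}) passes to the limit with $f(0)=\nu(\gamma)'\cdot\e=Su$, which gives (\ref{nls}).

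Conversely, given a solution of (\ref{nls}), solve $\vv_s=\re(\bar\psi\e)$, $\e_s=-\psi\vv$ starting from the boundary frame, and put $\x=\gamma+\int_0^s\vv$. Do the same with $\psi$ mollified in $t$. For the mollified fields, (\ref{volt}) is a linear Volterra system for $(f,\theta)$. Its coefficients converge uniformly and, by (\ref{nls}), its data converge in $C_tL^2_{\rm loc}$. Hence $f\to i\psi_s$, so $\vv_t=\vv\times\vv_{ss}$. Integration in $s$ gives $\x_t=\vv\times\vv_s$. \qed

\subsection{Proof of Theorem \ref{local}}

Let $I=[0,T]$ with $T\le1$, and $X=C(I;L^2(\R))\cap L^4(I;C_b(\R))$. We norm $H^{1/4}(I)$ by extending by zero. The solution of $\Phi_t=i\Phi_{ss}+F+g\delta_0$, $\Phi|_{t=0}=\phi$, satisfies
\begin{align}
\|\Phi\|_X&\le C\big(\|\phi\|+\|F\|_{L^1L^2}+\|g\|_{L^{4/3}}\big),\label{L1}\\
\|\Phi(0,\cdot)\|_{H^{1/4}}&\le C\big(\|\phi\|+\|F\|_{L^1L^2}+\|g\|_{L^2}\big),\label{L2}\\
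\|\Phi\|_{C(I;H^1)}&\le C\big(\|\phi\|_1+\|F\|_{L^1H^1}+\|g\|_{H^{1/4}}\big).\label{L3}
\end{align}
These estimates are standard; see \cite{Ca,KPV,Ho}. The first is the Strichartz estimate, whose proof applies to measures. The other two follow from Plancherel's theorem after the substitution $\omega=\xi^2$. One also uses that indicators of intervals are multipliers on $H^{1/4}$, and that the trace of the term containing $g$ is an Abel integral of $g$.

Take $\varrho=C(1+M(0))^{1/2}$ and $T=c\varrho^{-4}$. For $\psi$ in the ball of radius $\varrho$ in $X$ we have $\|u\|_{L^1}\le1$. The second line of (\ref{nls}) is an ordinary differential equation on the frame bundle of $\Sigma$. It determines $S\in W^{1,4}(I)$, and $u\mapsto S$ is Lipschitz from $L^1$ to $L^\infty$. Moreover,
\[
\|\theta\psi\|_{L^1L^2}\le CT^{1/2}\varrho^3,\qquad\|Su\|_{L^{4/3}}\le CT^{1/2}\varrho,
\]
and differences obey the corresponding bounds. By (\ref{L1}), the Duhamel map is a contraction. Here $c$ depends only on bounds for $D\nu$ and $D^2\nu$ within unit distance of $\gamma(0)$. This gives a solution in $X$, and uniqueness.

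By (\ref{L2}), $u$ and hence $g=-2Su$ belong to $H^{1/4}(I)$. Keep this $g$ fixed. Since $\|\theta\psi\|_{L^1H^1}\le CT^{1/2}\varrho^2\|\psi\|_{L^\infty H^1}$, estimate (\ref{L3}) shows that the Duhamel map also preserves a ball of $L^\infty H^1$. Hence $\psi\in C(I;H^1)$, with norm at most $C\|\psi(\cdot,0)\|_1+C(\varrho)$.

Pairing (\ref{nls}) with $\bar\psi$ gives (\ref{mass}). Suppose that $T_*<\infty$ and $M$ is bounded. Then $\gamma$ is bounded, because $|\gamma-\int_0^1\x\,{\rm d}s|\le1$ and $|\partial_t\int_0^1\x\,{\rm d}s|\le M^{1/2}$. So the time step above is bounded below, which is a contradiction. \qed

\begin{lm}\label{finite}
Given $\x_0$ as in Theorem {\rm\ref{global}} and $T_0>0$, there is $u_0$ such that, for all small $\eps$ and all $b$ satisfying {\rm(\ref{b})}, we have $T_*>T_0$ and $|u|\le u_0$ on $[0,T_0]$.
\end{lm}

\pf While $M\le M(0)+1$, the time step is fixed. By (\ref{mass}), $M$ increases by at most $C\eps T^{1/2}\varrho^2\le C\eps$ in each step. A fixed number of steps reaches $T_0$, and the $H^1$ bound can be iterated over them. \qed

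\section{Scattering data at the end-point}

From now on (\ref{data}) and (\ref{b}) hold, $\eps$ is small, and $\e^j(0,0)=\e_j$. We put
\[
u_*(t)=2+\max_{[0,t]}|u|.
\]

\subsection{The Jost solution}

Let $r\to\infty$ in $\int_0^r(1-v_3){\rm d}s=r-x_3(r,t)+\gamma_3(t)$. This gives the conservation law for the excess length,
\begin{equation}\label{energy}
0\le E(t):=\int_0^\infty(1-v_3)\,{\rm d}s=E(0)+\gamma_3(t)\le E(0)+A.
\end{equation}
Taylor's formula and (\ref{b}) give $|\nabla b|^2\le2\eps(A-b)$. Hence $\nu_3(\gamma(t))=1+O(\eps)$ for all $t$.

The LIE is the compatibility condition of
\begin{equation}\label{lax}
\varphi_s=ik\sigma(\vv)\varphi,\qquad\varphi_t=\big(ik\sigma(\x_t)+2ik^2\sigma(\vv)\big)\varphi.
\end{equation}
Let $\varphi$ be the solution which equals $e^{iks}(1,0)$ for $t=0$, $s\ge s_0$. Our regularity suffices: one solves the second equation in $H^1_{\rm loc}$, and the defect in the first equation then solves the same linear equation in $L^2_{\rm loc}$.

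Let $G(t)\in SU(2)$ be the lift of the boundary frame. It is given by $G'=\frac12\sigma(\nu')\sigma(\nu)G$ and $G(0)=I$, where $\nu=\nu(\gamma(t))$. Define
\begin{gather*}
y(k,t)=e^{-2ik^2t}G(t)^{-1}\varphi(0,t),\\
H_\mu(k,t)=2ik^2\sigma_3+ik\sigma(u)+\mu P,\qquad P=-G^{-1}G'=\tfrac i2\sigma(JSu).
\end{gather*}
Then $y_t=(H_1-2ik^2)y$, and $|P|\le C\eps|u|$. Let $U_\mu(k;t,t')$ be the transfer matrix of $H_\mu$ from time $t'$ to time $t$. It has determinant one. For real $\mu$,
\begin{equation}\label{sym}
U_\mu(\bar k)=\big(U_\mu(k)^*\big)^{-1},\qquad U_{-\mu}(k)=\sigma_3U_\mu(-k)\sigma_3.
\end{equation}
We further put
\[
y^\dagger(k)=\big(-\overline{y_2(\bar k)},\ \overline{y_1(\bar k)}\big),\qquad w(k)=-\sigma_3y^\dagger(-k),\qquad a=\det(y,w).
\]
By (\ref{sym}), $y^\dagger_t=(H_1+2ik^2)y^\dagger$ and $w_t=(H_{-1}+2ik^2)w$. Also $|w(k)|=|y(k^\sharp)|$ and $a(k^\sharp)=\overline{a(k)}$. The vector $w$ is the Jost solution of the mirror image of the filament. For $\im k\ge0$ we write $\vartheta(k)=\pi/2-\arg k$.

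\begin{lm}\label{jost}
The functions $y,y^\dagger,w$ are entire in $k$, and are bounded by $\exp(C(t)\jk^2)$. We have $\det(y,y^\dagger)=1$, $|y(k,0)|\le e^{2s_0|\im k|}$, and the following.
\begin{enumerate}
\item[{\rm(i)}] $|y|=1$ for real $k$, and $|y|,|w|,|a|\le1$ for $\im k\ge0$.
\item[{\rm(ii)}] If $|\vartheta|\le\pi/4$ and $|k|\le1$, then $|a-1|\le C(|k|^{1/2}+\eps)$, where $C$ depends only on $E(0)+A$.
\item[{\rm(iii)}] As $k\to\infty$ in $|\vartheta|\le\pi/4$, we have $|a|\to1$ locally uniformly in $t$, and $|ky_2/y_1|\to|u(t)|/4$.
\end{enumerate}
\end{lm}

\pf The growth bounds follow from (\ref{lax}). Put $m=e^{-iks-2ik^2t}\varphi$. As $s\to\infty$, we have $\x_t\to0$ and $\vv\to\e_3$ locally uniformly in $t$. So the second equation of (\ref{lax}) gives $m\to(1,0)$. By the first equation, $|m|$ is non-decreasing in $s$ if $\im k\ge0$, and constant if $k$ is real. This proves (i). The entire function $\det(y,y^\dagger)$ equals $|y|^2=1$ on $\R$.

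Put $\omega=v_1+iv_2$, so that $\|\omega\|^2\le2E$. We have
\begin{align*}
m_2(s)&=-ik\int_s^\infty e^{2ik(s'-s)}\big(\omega m_1+(1-v_3)m_2\big){\rm d}s',\\
m_1(s)&=1-ik\int_s^\infty\big((v_3-1)m_1+\bar\omega m_2\big){\rm d}s'.
\end{align*}
For $k$ as in (ii), Young's inequality, $|m|\le1$, and (\ref{energy}) give $\|m_2\|\le C$ and $|m_2|\le C|k|^{1/2}$. Then $|m_1-1|\le C|k|$. Since $a(k)=m(k)\cdot\overline{\sigma(\nu)m(k^\sharp)}$ at $s=0$, we obtain $a=\nu_3+O(|k|^{1/2})$. This proves (ii).

In the frame (\ref{frame}), $m$ becomes a vector $\tilde m$ with $\tilde m(0)=y$ and
\[
\tilde m_1'=q\tilde m_2,\qquad\tilde m_2(s)=\int_s^\infty e^{2ik(s'-s)}\bar q\,\tilde m_1\,{\rm d}s',
\]
where $q\in H^1$ and $|q|=|\psi|/2$. So $\tilde m_2=O(1/|k|)$ in $L^2\cap L^\infty$, and the total variation of $\tilde m_1$ is $O(1/|k|)$. Hence $|\tilde m_1|\to1$ and $|ky_2/y_1|\to|q(0)|/2$. This proves (iii). \qed

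\subsection{The reflection coefficient}

Where $a\ne0$, define $\rho$ by $w=a(y^\dagger+\rho y)$. Differentiating $a$ and $a\rho=\det(w,y^\dagger)$ gives
\begin{equation}\label{arho}
a_t=-2\det(y,Pw),\qquad\rho_t=4ik^2\rho-2a^{-2}\det(Pw,w).
\end{equation}
For independent $p,q\in\C^2$, let $n(p,q)$ be the matrix with eigenvalue $1$ on $p$ and $-1$ on $q$. Then $|n(p,q)|\le2|p||q|/|\det(p,q)|$. For traceless $Y$,
\begin{equation}\label{trace}
-2\det(p,Yq)=\det(p,q)\tr\big(Yn(p,q)\big).
\end{equation}
We put
\[
n_+=n(y,y^\dagger),\qquad n_0=n(y,w),\qquad n_-(k)=\sigma_3n_+(-k)\sigma_3.
\]
The matrices $n_\pm$ are entire and evolve by conjugation with $U_{\pm1}$. Directly from the definitions,
\begin{equation}\label{nsym}
n_\pm(\bar k)=n_\pm(k)^*,\qquad n_0(k^\sharp)=\sigma_3n_0(k)^*\sigma_3,\qquad|n_0-n_+|=2|\rho||y|^2.
\end{equation}

By Lemma \ref{jost} (ii), there is $\kappa_0\in(0,\frac12)$ such that
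\begin{equation}\label{low}
\tfrac12\le|a|\le\min(|y|,|w|)\qquad\mbox{for }|k|\le\kappa_0,\ |\vartheta|\le\pi/4,\ t<T_*.
\end{equation}
The function $a(\cdot,0)$ depends only on $\x_0$, and has finitely many zeros in $|\vartheta|\le\pi/4$. Let $N$ be the number of its zeros on the positive imaginary axis, counted with multiplicity. Fix $\alpha\in(0,\pi/16)$ such that it has no zeros with $0<|\vartheta|\le4\alpha$. We use the closed sectors
\[
\cR=\{2\alpha\le\vartheta\le\tfrac\pi2\},\quad\cC=\{|\vartheta|\le4\alpha\},\quad\cB=\cR\cap\cC,\quad\cW=\{\alpha\le\vartheta\le4\alpha\},
\]
and their mirror images $\cR^\sharp,\cB^\sharp,\cW^\sharp$. On $\cW$ we have $\im k^2\ge|k|^2\sin2\alpha$, and $|a(\cdot,0)|\ge2c_0$ for some $c_0>0$.

\begin{lm}\label{start}
Let $\kappa_1,\eta\in(0,1)$. There is $T_0\ge1$ such that, for all small $\eps$, we have $T_*>T_0$ and the following hold at time $T_0$. The function $a$ has exactly $N$ zeros in $\cC$. On $\cW$ we have $|a|\ge c_0$ and $|\rho|\le C_0$, where $C_0$ depends only on $\x_0$. If moreover $|k|\ge\kappa_1$, then $|\rho|\le\eta\jk^{-2}$.
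\end{lm}

\pf On $\cW$ we have $|\rho(k,0)|\le Ce^{2s_0|k|}$. So $e^{-4T_0\im k^2}|\rho(k,0)|$ is bounded uniformly in $T_0\ge1$, and is at most $\frac12\eta\jk^{-2}$ for $|k|\ge\kappa_1$ if $T_0$ is large. Fix $T_0$ and apply Lemma \ref{finite}. By (\ref{arho}), $|a(k,t)-a(k,0)|\le C\eps u_0T_0\le c_0$ for $t\le T_0$ and $\im k\ge0$. Thus no zero meets $\cW\cup\cW^\sharp$, and none comes from infinity in $\cC$. The forcing term in (\ref{arho}) contributes at most $C\eps u_0\min(T_0,|k|^{-2})$ to $\rho(k,T_0)$. \qed

\subsection{Estimates independent of the speed of the end-point}

For a time interval $I$, put
\[
\Gamma(I)=\sup_{\substack{t',t\in I\\0<t-t'\le1}}\frac1{t-t'}\Big(|\gamma(t)-\gamma(t')|^2+\Big|\int_{t'}^t\big(\gamma(r)-\gamma(t')\big)\otimes\gamma'(r)\,{\rm d}r\Big|\Big).
\]
We use the following case of Davie's lemma; see \cite{Da} and \cite[Lemma 10.7]{FV}. Let $X$ be a $C^1$ path on an interval of length at most one, with
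\[
|X(t)-X(t')|^2+\Big|\int_{t'}^t(X-X(t'))\otimes{\rm d}X\Big|\le K(t-t')\qquad(t'<t).
\]
Let ${\rm d}z=V(z)\,{\rm d}X$, where $V$, $DV$, $D^2V$ are bounded by $K$. Then $|z(t)-z(t')|\le C(t-t')^{1/2}$, where $C$ depends only on $K$ and the dimensions.

For a pair $t'\le t$, define
\[
Y_\mu=U_\mu^{-1}\partial_\mu U_\mu=\int_{t'}^tU_\mu(k;r,t')^{-1}P(r)\,U_\mu(k;r,t')\,{\rm d}r,\qquad Z=U_1^{-1}U_{-1}.
\]

\begin{lm}\label{rough}
Let $\Gamma(I)\le2R$, $\kappa\ge1$, and $|k|\le2\kappa$. Let $t',t\in I$ satisfy $0\le\kappa^2(t-t')\le\tau$. There is $C=C(R,\tau)$ such that, for $-1\le\mu\le1$,
\begin{gather*}
|U_\mu|\le C,\qquad|U_\mu-U_0|+|Y_\mu|\le C\eps\kappa^{-1},\\
|Y_\mu-Y_0|+|Z-I+2Y_0|\le C\eps^2\kappa^{-2},\qquad|Z-I|\le C\eps\min\big(\kappa^{-1},u_*(t)\kappa^{-2}\big).
\end{gather*}
Moreover, let $\xi(r)=\xi_0+2c\int_{t'}^ru$ with $c\in\R$ and $\kappa|\xi_0|+|c|\le K$. Then
\begin{equation}\label{cubic}
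\kappa|\xi(t)|+\kappa^3\Big|\int_{t'}^tS'\xi\cdot\xi\,{\rm d}r\Big|\le C(R,\tau,K).
\end{equation}
\end{lm}

\pf Use $\kappa^2t$ as time. The path $X=(\kappa\gamma,\kappa^2t)$ satisfies the hypothesis of Davie's lemma with a constant depending only on $R$. We have ${\rm d}G=\frac12\sigma(D\nu\,{\rm d}\gamma)\sigma(\nu)G$ and
\[
{\rm d}U_\mu=\Big(2ik^2\sigma_3\,{\rm d}t+ikG^*\sigma({\rm d}\gamma)G-\frac\mu2G^*\sigma(D\nu\,{\rm d}\gamma)\sigma(\nu)G\Big)U_\mu .
\]
By (\ref{b}), $D^j\nu=O(\eps)$ for $1\le j\le4$. So for complex $\mu$ with $|\mu|\le\kappa/\eps$, the triple $(\gamma,G,U_\mu)$ solves a system driven by $X$ whose coefficients are bounded in $C^2$ wherever $G$ and $U_\mu$ are bounded. After a cut-off, Davie's lemma gives $|U_\mu|\le2$ for $\kappa^2(t-t')\le c(R)$. Multiplying such matrices gives $|U_\mu|\le C$ for $|\mu|\le\kappa/\eps$.

Cauchy's estimates in $\mu$ now give all the bounds on $U_\mu,Y_\mu,Z$ except the one involving $u_*$. That one follows from $Z-I=-2\int U_1^{-1}PU_{-1}\,{\rm d}r$. For (\ref{cubic}), adjoin $\kappa\xi$ and $\kappa^3\int S'\xi\cdot\xi\,{\rm d}r$ to the system. Since $S$ is a function of $(\gamma,G)$, their coefficients are again bounded in $C^2$ on bounded sets. \qed

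\subsection{A maximum principle on overlapping sectors}

\begin{lm}\label{glue}
Let $r>0$ and $d_0,d_1,m\ge0$, and restrict all sectors to $|k|\ge r$. Let $f_+,f_0,f_-$ be upper semicontinuous on $\cR,\cC,\cR^\sharp$ respectively, and subharmonic in their interiors. Assume that $f_0$ is bounded above and that $f_\pm\le C\jk^2$. Suppose that $f_\pm\le0$ on the real axis, that $f_j\le m$ on $|k|=r$, and that on the overlaps $\cB$ and $\cB^\sharp$
\[
f_\pm\le f_0+d,\qquad f_0\le f_\pm+d,\qquad d:=d_0+d_1|k|^{-1/2}.
\]
Then $f_j\le C_\alpha d+2mr/|k|$ for $j\in\{+,0,-\}$, where $C_\alpha$ depends only on $\alpha$.
\end{lm}

\pf Write $\phi=\arg k$. Consider the non-negative harmonic functions
\begin{align*}
p_+&=C'\big(d_0\phi+d_1|k|^{-1/2}\sin(\phi/2)\big),\qquad p_-(k)=p_+(k^\sharp),\\
p_0&=C'\big(d_0(\pi/2-3\alpha)+c'd_1|k|^{-1/2}\cos(\vartheta/2)\big),
\end{align*}
where $c'$ is chosen so that $p_+=p_0$ on $\vartheta=3\alpha$. The ratio $\sin(\phi/2)/\cos(\vartheta/2)$ is strictly increasing for $0<\phi<\pi/2$. So for $C'=C'(\alpha)$ large, $p_+-p_0\ge d$ on $\vartheta=2\alpha$ and $p_0-p_+\ge d$ on $\vartheta=4\alpha$.

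Therefore $f=\max_j(f_j-p_j)$, the maximum being over the functions defined at the point, is subharmonic in $\{\im k>0,\ |k|>r\}$. The sectors $\cR$ and $\cR^\sharp$ have opening less than $\pi/2$, so $f$ is bounded above by the Phragm\'en--Lindel\"of principle. Hence $f$ is at most $m$ times the harmonic measure of the semicircle $|k|=r$. That measure is at most $2r/|k|$. \qed

\section{Uniform estimates of the scattering data}

The constants $\kappa_0,\alpha,N,c_0,C_0$ are fixed by $\x_0$ and $A$. We shall choose, in this order,
\[
R,\qquad\kappa_1\le\kappa_0,\qquad\tau=\frac2{\kappa_1^2\sin2\alpha},\qquad\eta,\qquad T_0,\qquad\eps\le\eta,
\]
where $T_0$ is given by Lemma \ref{start}. Unless stated otherwise, $C$ and $c$ may depend on the constants up to $\tau$, but not on $\eta,T_0,\eps$, or the time.

For $T\in[T_0,T_*)$ consider the following conditions on $[T_0,T]$.
\begin{enumerate}
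\item[(H1)] $\Gamma([T_0,T])\le2R$.
\item[(H2)] $|w-ay^\dagger|\le\frac12|a||y^\dagger|$ for $k\in\cB$, $|k|\ge\kappa_1$.
\end{enumerate}
Since $w\ne0$, (H2) implies that $a\ne0$ there. By (\ref{low}), Lemma \ref{jost} (iii), and Lemma \ref{start}, $a(\cdot,t)$ then has exactly $N$ zeros $k_1,\dots,k_N$ in $\cC$. They satisfy $|k_j|>\kappa_0$ and $|\vartheta(k_j)|<2\alpha$. Put
\[
B(k,t)=\prod_{j=1}^N\frac{k-k_j}{k-\bar k_j},\qquad\ell=\log|a/B|.
\]
The function $\ell$ is non-positive in the upper half plane and invariant under $k\mapsto k^\sharp$. On $\cC$ it is harmonic and tends to zero at infinity. The third condition is
\begin{enumerate}
\item[(H3)] $|\ell(k,t)-\ell(k,t')|\le1$ for $k\in\cC$ and $|t-t'|\le\tau$.
\end{enumerate}
Using Lemma \ref{jost} (ii), we take $\kappa_1$, and later $\eps$, so small that
\begin{equation}\label{tiny}
\big|\log|B|\big|\le\tfrac1{40}\ \mbox{ for }|k|\le\kappa_1,\qquad\big|\log|a|\big|\le\tfrac1{40}\ \mbox{ for }|k|\le\kappa_1,\ k\in\cC.
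\end{equation}
One more condition on $\kappa_1$ appears in Step 2 below. For $t'\le t$, put
\[
g_0(k)=\log\Big|\frac{a(k,t)}{a(k,t')}\Big|,\qquad g_\pm(k)=\re\int_{t'}^t\tr\big(Pn_\pm(k)\big)\,{\rm d}r .
\]

\begin{pr}\label{unif}
The constants can be chosen so that {\rm(H1)--(H3)} hold for all $T\in[T_0,T_*)$. Moreover, for times in $[T_0,T_*)$ and $|k|\ge\kappa_1$,
\begin{gather}
|y||y^\dagger|\le C\ \mbox{ on }\cR,\qquad|y||w|/|a|\le C/|B|\ \mbox{ on }\cC,\label{U1}\\
|n_0-n_+|\le C\eta\min\big(\jk^{-1},u_*(t)\jk^{-2}\big)\ \mbox{ on }\cB.\label{U2}
\end{gather}
If $0\le t-t'\le1$ and $|k|\ge1$, then on $\cR,\cC,\cR^\sharp$, for $j=+,0,-$ respectively,
\begin{equation}\label{U3}
\Big|g_j(k)-\log\Big|\frac{B(k,t)}{B(k,t')}\Big|\Big|\le C\big(t-t'+|k|^{-1/2}\big).
\end{equation}
\end{pr}

\pf The conditions hold at $T=T_0$ and are closed in $T$. We assume them on $[T_0,T]$, and show that each holds with half its right-hand side. This suffices, because they then persist a little beyond $T$. For (H1) this follows from $\gamma\in C^1$. For (H2) and (H3) it follows from continuity on bounded sets of $k$, together with the fact that $\rho\to0$ on $\cB$ and $\ell\to0$ on $\cC$ as $k\to\infty$, locally uniformly in $t\ge T_0$. The statement about $\rho$ comes from (\ref{arho}) and Lemma \ref{jost} (iii). Note also that $|y|\le1\le|y^\dagger|$ on $\cB$.

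\medskip\noindent{\it Step 1. A normalization and a formula for $y^\dagger$.}
Let $h(\cdot,t)$ be the bounded harmonic function in the first quadrant which equals $0$ on the real axis and $\ell/2$ on the imaginary axis. By Schwarz reflection it extends harmonically to $\cC$, and
\begin{equation}\label{h}
h+h^\sharp=\ell\quad\mbox{on }\cC,\qquad h^\sharp(k):=h(k^\sharp).
\end{equation}
In the first quadrant $h\le0$. By (H3), over a time at most $\tau$ the function $h$ changes by at most $\frac12$ in the first quadrant, and by at most $\frac32$ in $\cC$. The factor $e^h$ accounts for the radiation emitted up to time $t$. No lower bound for it will be needed.

Let $k\in\cW$, $\kappa\ge1$, and $|k|\le2\kappa$. Write $y^\dagger=\lambda y+|y|^{-2}(-\bar y_2,\bar y_1)$. Over a time step from $t'$ to $t$ of length at most $\kappa^{-2}$, Lemma \ref{rough} shows that $|y(t)|$ and $|y(t')|$ are comparable, and that
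\[
\lambda(t)=e^{4ik^2(t-t')}\lambda(t')+O\big(|y(t)|^{-2}\big).
\]
By Lemma \ref{start}, $|\lambda(T_0)|\le|y^\dagger|/|y|\le(c_0^{-1}+C_0)/c_0$. With $t_j=t-j\kappa^{-2}$ we get
\begin{equation}\label{second}
|y^\dagger(t)|\le\frac1{|y(t)|}+C_R|y(t)|\Big(1+\sum_{j\ge0,\ t_j\ge T_0}\frac{e^{-4(t-t_j)\im k^2}}{|y(t_j)|^2}\Big).
\end{equation}
Here $C_R$ depends only on $R$ and $\x_0$.

\medskip\noindent{\it Step 2. Upper bounds.}
Fix $t$. We apply Lemma \ref{glue} to
\[
f_+=\log|y^\dagger|+h+\log|B|,\qquad f_0=f_-=\log|w|-h^\sharp.
\]
The functions $f_\pm$ vanish on the real axis. By (\ref{h}), $f_0-f_+=\log\big(|w|/(|a||y^\dagger|)\big)$ on $\cB$. For $|k|\ge\kappa_1$ this has modulus at most $1$ by (H2). For $|k|\le\kappa_1$, (\ref{low}) and (\ref{second}) with $\kappa=1$ give $1\le|y^\dagger|\le C_R'|k|^{-2}$, where $C_R'$ does not depend on $\kappa_1$. Choose $\kappa_1$ so small that $\log(2C_R'|k|^{-2})\le|k|^{-1/2}$ for $|k|\le\kappa_1$. We may then take $d_0=d_1=1$.

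At fixed $t$ the $f_j$ are bounded above near $0$, so we can let $r\to0$. With $\Theta(k)=\exp\big(C_\alpha(1+|k|^{-1/2})\big)$, this gives
\begin{equation}\label{upper}
|y|\le\Theta e^h\ \mbox{ on }\cR\cup\cC,\qquad|w|\le\Theta e^{h^\sharp}\ \mbox{ on }\cC,\qquad|y^\dagger|\le\frac{\Theta e^{-h}}{|B|}\ \mbox{ on }\cR.
\end{equation}
This proves the second part of (\ref{U1}). Since $|a|\le|y||w|$, it also gives
\begin{equation}\label{lower}
|y|\ge\Theta^{-1}e^h|B|\quad\mbox{on }\cC.
\end{equation}

\medskip\noindent{\it Step 3. Improvement of {\rm(H1)}.}
Let $0<\Delta=t-t'\le1$. Choose $\kappa\in[\Delta^{-1/2},2\Delta^{-1/2}]$ at distance at least $\kappa/(16N+16)$ from all the numbers $|k_j(t)|$ and $|k_j(t')|$. On the upper semicircle $|k|=\kappa$ we have $|B|\ge c(N)$ at both times. For small $\eps$, Lemma \ref{rough} gives $|U_1-U_{-1}|\le1$ there. We claim that $|U_1|\le C(\alpha,N)$ on this semicircle.

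On $\cR$, evaluate $U_1$ on the basis $y(t'),y^\dagger(t')$. This gives
\[
|U_1|\le e^8\big(|y(t)||y^\dagger(t')|+|y^\dagger(t)||y(t')|\big).
\]
On $\cC$, use the basis $y(t'),w(t')$ instead. This gives
\[
|U_1|\le\frac{e^8|y(t)||w(t')|+\big(e^8|w(t)|+|w(t')|\big)|y(t')|}{|a(t')|}.
\]
Both expressions are at most $C(\alpha,N)$, by (\ref{h}), (\ref{upper}), and the bound on the variation of $h$. On $\cR^\sharp$ we have $|U_1(k)|\le1+|U_{-1}(k)|=1+|U_1(k^\sharp)|$ by (\ref{sym}). This proves the claim.

By (\ref{sym}) and the maximum principle, $|U_1|\le C(\alpha,N)$ on the disc $|k|\le\kappa$. The second equation of (\ref{lax}) shows that $G(t)U_1G(t')^{-1}$ has the expansion
\[
I+ik\,\sigma\big(\gamma(t)-\gamma(t')\big)+k^2\int_{t'}^t\Big(2i\sigma(\nu)-\sigma(\gamma')\sigma\big(\gamma-\gamma(t')\big)\Big){\rm d}r+O(k^3).
\]
Cauchy's estimates bound $|\gamma(t)-\gamma(t')|^2$ and $|\int(\gamma-\gamma(t'))\times\gamma'\,{\rm d}r|$ by $C(\alpha,N)\Delta$. The symmetric part of the iterated integral in $\Gamma$ is $\frac12(\gamma(t)-\gamma(t'))^{\otimes2}$. Hence $\Gamma([T_0,T])$ is at most a constant depending only on $\alpha$ and $N$. We take this constant as $R$.

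\medskip\noindent{\it Step 4. Removal of the factor $1/|B|$.}
We show that
\begin{equation}\label{tame}
|y^\dagger|\le Ce^{-h}\qquad\mbox{for }k\in\cR,\ |k|\ge\kappa_1.
\end{equation}
For $\vartheta\ge3\alpha$ we have $|B|\ge c$, and (\ref{upper}) suffices. Let $2\alpha\le\vartheta(k_*)\le3\alpha$ and $|k_*|\ge\kappa_1$. Let $D\subset\cW$ be the disc with center $k_*$ and radius $|k_*|\sin\alpha$. On $D$ we have $4\im k^2\ge2/\tau$, so
\[
2|h(t)-h(t_j)|\le1+(t-t_j)/\tau\le1+2(t-t_j)\im k^2.
\]
Insert this, (\ref{upper}), (\ref{lower}), and $h\le0$ into (\ref{second}), with $\kappa=\langle k_*\rangle$. We obtain
\[
|y^\dagger(k,t)|e^{h(k,t)}\le C\sum_je^{-cj}|B(k,t_j)|^{-2}\qquad(k\in D).
\]
Let $p=1/(4N+4)$. The $p$-th power of the left-hand side is subharmonic, because its logarithm is. Each factor of $1/|B|$ is at most $C(1+|k_*|/|k-k_j|)$ on $D$. So by H\"older's inequality the mean of $|B|^{-2p}$ over $D$ is at most $C$, wherever the zeros lie. The sub-mean value inequality now gives (\ref{tame}) at $k_*$. This also proves the first part of (\ref{U1}).

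\medskip\noindent{\it Step 5. Improvement of {\rm(H2)}.}
Fix $k\in\cB$ with $|k|\ge\kappa_1$, and put $\beta(t)=|\rho|e^{2h}$. Let $0\le\Delta=t-t'\le\Delta_k:=2/(|k|^2\sin2\alpha)$. Then $\jk^2\Delta\le\tau$. With all right-hand sides evaluated at time $t'$, we have
\[
\frac{a(t)}{a(t')}=\det\big(y,Z(y^\dagger+\rho y)\big),\qquad\rho(t)\frac{a(t)}{a(t')}=e^{4ik^2\Delta}\det\big(Z(y^\dagger+\rho y),y^\dagger\big).
\]
Suppose that $\beta(t')\le1$. By (\ref{upper}) and (\ref{tame}), the first determinant is $1+O(|Z-I|)$, and the second is $\rho(t')+O(|Z-I|e^{-2h(t')})$. Hence, for small $\eps$,
\[
\beta(t)\le4e^{-4\Delta\im k^2}\beta(t')+C|Z-I|.
\]
For $\Delta=\Delta_k$ the coefficient of $\beta(t')$ is at most $4e^{-8}<\frac12$. Also $\beta(T_0)\le\eta\jk^{-2}$. Iteration and Lemma \ref{rough} give, for small $\eta$,
\[
\beta(t)\le C\eta\min\big(\jk^{-1},u_*(t)\jk^{-2}\big).
\]
Since $|\rho||y|/|y^\dagger|\le|\rho||y|^2\le C\beta$, this improves (H2). By (\ref{nsym}) it also proves (\ref{U2}).

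\medskip\noindent{\it Step 6. Improvement of {\rm(H3)}.}
First let $t-t'\le\jk^{-2}$. We have
\[
\int_{t'}^t\tr(Pn_\pm)\,{\rm d}r=\tr\big(Y_{\pm1}n_\pm(t')\big),\qquad\frac{a(t)}{a(t')}=\frac{\det(y,Zw)}{\det(y,w)}\Big|_{t'}.
\]
By Lemma \ref{rough} and (\ref{trace}),
\begin{equation}\label{window}
g_j(k)=\re\tr\big(Y_0(k)n_j(k,t')\big)+O\big(\eps^2\jk^{-2}\big).
\end{equation}
For $j=\pm$ this holds on $\cR$ and $\cR^\sharp$ when $|k|\ge\kappa_1$. For $j=0$ it holds wherever $|y||w|/|a|\le C$ at time $t'$. That includes $\cB\cup\cB^\sharp$, by (H2) and (\ref{U1}), and the arc $|k|=\kappa_1$ of $\cC$, by (\ref{low}).

Now let $\Delta=t-t'\le\tau$. Divide $[t',t]$ into at most $1+\jk^2\Delta$ intervals on which (\ref{window}) applies. By (\ref{U2}) and (\ref{nsym}), each contributes $O(\eps\jk^{-2})$ to $g_0-g_\pm$ on the overlaps. Hence
\[
|g_0-g_\pm|\le C\eps\big(\Delta+|k|^{-1/2}\big)
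\]
there, for $|k|\ge\kappa_1$. The functions $f_j=g_j-\log|B(t)/B(t')|$ are harmonic and bounded on their sectors, restricted to $|k|\ge\kappa_1$, and $f_0=\ell(t)-\ell(t')$. On the real axis $n_\pm$ is Hermitian and $P$ is anti-Hermitian, so $f_\pm=0$. On $|k|=\kappa_1$, (\ref{window}) and (\ref{tiny}) give $|f_j|\le C\eps+\frac1{20}\le\frac18$. Lemma \ref{glue}, applied to the $f_j$ and to the $-f_j$, yields
\[
|f_j|\le C\eps\big(\Delta+|k|^{-1/2}\big)+\frac{\kappa_1}{4|k|}\qquad(|k|\ge\kappa_1).
\]
This proves (\ref{U3}). For small $\eps$ the right-hand side is at most $\frac12$. Together with (\ref{tiny}) for $|k|\le\kappa_1$, this improves (H3). \qed

\section{Time-global solvability of problem (\ref{P})}

The constants of Proposition \ref{unif} are now fixed, and all times lie in $[T_0,T_*)$.

Choose a smooth partition of unity $\chi_+,\chi_0,\chi_-$ on the upper half plane. We take it to depend only on $\vartheta$, to be subordinate to $\cR,\cC,\cR^\sharp$, and to satisfy $\chi_-(k)=\chi_+(k^\sharp)$. Put $n=\sum_j\chi_jn_j$, and extend it to the lower half plane by $n(\bar k)=n(k)^*$. By (\ref{nsym}), $n$ is holomorphic across the real axis and $n(-k)=\sigma_3n(k)\sigma_3$.

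If $|k|\ge1$ and no $|k_j|$ lies in $(|k|/2,2|k|)$, then $|B(k)|\ge3^{-N}$ for $\im k\ge0$. At such points (\ref{U1}) and (\ref{U2}) give
\begin{equation}\label{dbar}
|n|\le C,\qquad n^2=I+O(|k|^{-1}),\qquad|\bar\partial n|\le C\min\big(|k|^{-2},u_*(t)|k|^{-3}\big).
\end{equation}

\subsection{Almost conservation of the length of small loops}

Up to a constant factor, $\im k_j/|k_j|^2$ is the excess length of the soliton with eigenvalue $k_j$.

\begin{lm}\label{gap}
For every $K\ge1$ there is $C$ such that the following holds for all large $\kappa$. Suppose that $0\le t-t'\le1$ and that no $|k_j|$ lies in $[K,4\kappa]$ during $[t',t]$. Then $L=\sum_{|k_j|>\kappa}\im k_j/|k_j|^2$ satisfies
\[
\kappa\,|L(t)-L(t')|\le C\big((t-t')\log\kappa+\kappa^{-1/2}\big).
\]
\end{lm}

\pf Expanding each factor of $B$ in a Fourier series gives
\begin{equation}\label{carl}
\int_0^\pi\log|B(\kappa e^{i\phi})|\sin\phi\,{\rm d}\phi=-\pi\kappa L-\frac\pi\kappa\sum_{|k_j|<\kappa}\im k_j=-\pi\kappa L+O(\kappa^{-1}).
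\end{equation}
Put $g=\sum_j\chi_jg_j$. By (\ref{U3}) and (\ref{carl}), it suffices to prove
\begin{equation}\label{goal}
\Big|\int_0^\pi g(\kappa e^{i\phi})\sin\phi\,{\rm d}\phi\Big|\le C\big((t-t')\log\kappa+\kappa^{-1}\big).
\end{equation}

Let $\delta=\kappa^{-1}\log\kappa$, and let
\[
\tilde n(k)=\frac1{2\pi i}\oint_{|z|=2\kappa}\frac{n(z)}{z-k}\,{\rm d}z.
\]
Apply the Cauchy--Pompeiu formula on $2K<|z|<2\kappa$ and use (\ref{dbar}). The inner circle contributes $O(\kappa^{-1})$ on $|k|=\kappa$, and the area integral contributes $O(\delta)$. Hence
\begin{equation}\label{approx}
n=\tilde n+O(\delta)\qquad\mbox{on }|k|=\kappa.
\end{equation}
The traceless matrix $\tilde n$ is holomorphic and bounded in $|k|\le\kappa$, and has the symmetries of $n$. Therefore
\[
\tilde n=c\,\sigma_3+k\,\sigma(J\xi)+O(k^2),
\]
where $c$ is real and $\xi$ is a horizontal vector with $|\xi|\le C/\kappa$. Since $\tilde n^2=I+O(\delta)$ on the circle, we have $c^2=1+O(\delta)$. By continuity in time, $c=\varsigma+O(\delta)$ with a fixed sign $\varsigma$.

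Consider a subinterval $[t_1,t_2]$ of length at most $\kappa^{-2}$. For $r$ in it, let $U_0=U_0(k;r,t_1)$. Since $U_0=I+ik\sigma(\int_{t_1}^ru)+O(k^2)$,
\begin{equation}\label{flat}
U_0\,\tilde n(t_1)\,U_0^{-1}=c(t_1)\sigma_3+k\,\sigma\big(J\zeta(r)\big)+O(k^2),\qquad\zeta(r)=\xi(t_1)+2c(t_1)\int_{t_1}^ru.
\end{equation}
The eigenvectors of each $n_j$ evolve by $U_1$ or $U_{-1}$, and on $|k|=\kappa$ the angle between them is bounded below by (\ref{U1}). So Lemma \ref{rough} gives $n(t_2)=U_0n(t_1)U_0^{-1}+O(\kappa^{-1})$ on that circle, with $r=t_2$. By (\ref{approx}) and Cauchy's estimate,
\begin{equation}\label{match}
\xi(t_2)=\zeta(t_2)+O(\delta/\kappa).
\end{equation}

By (\ref{window}) and (\ref{approx}), the contribution of $[t_1,t_2]$ to $g$ on the semicircle is $\re F+O(\delta/\kappa)$, where
\[
F(k)=\tr\big(Y_0\tilde n(t_1)\big)=\int_{t_1}^{t_2}\tr\big(PU_0\tilde n(t_1)U_0^{-1}\big)\,{\rm d}r.
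\]
This function is holomorphic in the disc and satisfies $F(\bar k)=-\overline{F(k)}$. Hence
\[
\int_0^\pi\re F(\kappa e^{i\phi})\sin\phi\,{\rm d}\phi=-\frac{\pi\kappa}2\im F'(0).
\]
We now use (\ref{flat}), $P=\frac i2\sigma(JSu)$, and the symmetry of $S$:
\[
\im F'(0)=\int_{t_1}^{t_2}Su\cdot\zeta\,{\rm d}r=\frac1{4c(t_1)}\Big(\big[S\zeta\cdot\zeta\big]_{t_1}^{t_2}-\int_{t_1}^{t_2}S'\zeta\cdot\zeta\,{\rm d}r\Big).
\]
By (\ref{cubic}) and (\ref{match}), this equals $\frac\varsigma4[S\xi\cdot\xi]_{t_1}^{t_2}+O(\delta\kappa^{-2})$.

Finally, divide $[t',t]$ into at most $1+\kappa^2(t-t')$ such subintervals. The main terms telescope, and $|S\xi\cdot\xi|\le C\kappa^{-2}$. The left-hand side of (\ref{goal}) is therefore at most $C\kappa^{-1}+C(1+\kappa^2(t-t'))\delta/\kappa$. This proves (\ref{goal}). \qed

\begin{pr}\label{bounded}
If $T_*<\infty$, then the zeros $k_1,\dots,k_N$ are bounded on $[T_0,T_*)$.
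\end{pr}

\pf Let $r_1(t)\le\dots\le r_N(t)$ be their moduli. These are continuous in $t$. Suppose that $j$ is the first index for which $r_j$ is unbounded, and choose $K\ge1$ strictly above the suprema of $r_1,\dots,r_{j-1}$.

Put $\lambda_p=(4N)^p$. For large $p$, let $t_p$ be the first time at which $r_j=8\lambda_{p+1}$. Let $t_p'$ be the last earlier time at which $r_j=8\lambda_p$. The intervals $[t_p',t_p]$ have disjoint interiors, so their lengths are summable.

On $[t_p',t_p]$ we have $r_j\ge8\lambda_p$, and Lemma \ref{gap} applies with $\kappa=\lambda_p$. Since the zeros lie in $|\vartheta|<2\alpha$, we have $1/(2r_j)\le L\le N/r_j$. Thus
\[
\frac1{32}\le\lambda_p\big(L(t_p')-L(t_p)\big)\le C\big((t_p-t_p')\,p+\lambda_p^{-1/2}\big).
\]
So $t_p-t_p'\ge c/p$ for all large $p$, which contradicts summability. \qed

\subsection{Proofs of Theorem \ref{global} and Corollary \ref{hill}}

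Suppose that $T_*<\infty$. By Proposition \ref{bounded}, there is $K\ge1$ such that (\ref{dbar}) holds for all $|k|\ge2K$ and all $t\in[T_0,T_*)$. In particular,
\[
\iint_{|z|>2K}|\bar\partial n|\le C\log u_*(t).
\]
Fix $t$. Apply the Cauchy--Pompeiu formula on $2K<|z|<r$ and let $r\to\infty$. Since $n$ is bounded, the integral over the outer circle tends to a constant matrix $n_\infty$. In the area integral, the region $|z-k|<|k|/2$ contributes $O(u_*(t)|k|^{-2})$, and elsewhere $|z-k|^{-1}\le2/|k|$. Hence
\begin{equation}\label{last}
\limsup_{k\to\infty}|k|\,|n(k)-n_\infty|\le C\log u_*(t).
\end{equation}

On the positive imaginary axis, $n=n_0$ and $w=(\bar y_2,\bar y_1)$. So the lower left entry of $n$ is $2z/(1-|z|^2)$, where $z=y_2/y_1$. By Lemma \ref{jost} (iii), $|k|$ times its modulus tends to $|u(t)|/2$. Thus (\ref{last}) gives
\[
|u(t)|\le C\log u_*(t)\qquad(T_0\le t<T_*).
\]
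Hence $u$ is bounded on $[0,T_*)$. By (\ref{mass}), $M$ is bounded too. This contradicts Theorem \ref{local} and proves Theorem \ref{global}. \qed

For Corollary \ref{hill}, take a cut-off function $0\le\chi\le1$ which equals $1$ near $0$ and is supported in a ball where $b<0$ away from $0$. Put $\tilde b=\chi b-(1-\chi)$. Then $\tilde b\le0$, and $\tilde b\le-c<0$ where $\chi\ne1$. For small $\lambda$, the function $\lambda^{-1}\tilde b(\lambda\,\cdot)$ satisfies (\ref{b}) with $A=0$. Let $\x$ be the corresponding global solution with datum $\x_0$. Then $\lambda\x(s/\lambda,t/\lambda^2)$ is a global solution on the graph of $\tilde b$. By (\ref{energy}), the height of its end-point is at least $-\lambda E(0)$. For small $\lambda$ the end-point therefore stays in the region where $\tilde b=b$. \qed

\end{document}
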